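\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\title[Perturbations of Lattices of Finite Width]{On the Perturbation Problem for Commutative Subspace Lattices of Finite Width}
\author{Claude}
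\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lance proved in 1981 that two nests are close if and only if their algebras are close. For commutative subspace lattices, theorems of Davidson and Pitts show that close algebras have close lattices and are similar. We show that the converse, from lattices to algebras, already fails in width two. If $\cL$ is a tensor product of finitely many nests, at least two of them infinite, then there is a path $(\cL_t)_{t\in\R}$ of unitary conjugates of $\cL$ such that
$$
\delta(\cL_s,\cL_t)\le|s-t|,
\qquad
\delta(\Alg\cL_s,\Alg\cL_t)=1\quad(s\ne t).
$$
Here $\delta$ is the gap, whose largest possible value is $1$. We also find the sharp estimate for matrices: the largest gap between the algebras of two $\eps$-close commutative lattices in dimension at most $n$ is comparable to $\min\{1,\eps\log n\}$. The main step is the construction of a self-adjoint matrix on an $n\times n$ grid that has bounded commutators with all staircase projections and lies at distance $c\log n$ from their algebra.
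\end{abstract}

\maketitle

\section{Introduction}

Nest algebras are the infinite-dimensional counterparts of the algebras of triangular matrices. They belong to a larger class introduced by Arveson~\cite{Arv74}. A \emph{commutative subspace lattice} (CSL) is a strongly closed lattice $\cL$ of commuting orthogonal projections on a complex Hilbert space $\cH\neq\{0\}$ which contains $0$ and $I$. Its algebra is
$$
\Alg\cL=\{A\in B(\cH):P^\perp AP=0\text{ for all }P\in\cL\}.
$$
A \emph{nest} is a totally ordered CSL, and its \emph{length} is the number of its nonzero members. The \emph{width} of a CSL is the least number of nests that generate it. The basic lattices of finite width are the tensor products $\cN_1\otimes\cdots\otimes\cN_d$, generated by $d$ nests acting on the separate factors of $\cH_1\otimes\cdots\otimes\cH_d$.

The gap between two lattices, or between two algebras, is
$$
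\delta(\mathcal S,\mathcal T)
=
\max\Bigl\{\sup_{A\in\mathcal S,\ \|A\|\le1}\dist(A,\mathcal T),\
\sup_{A\in\mathcal T,\ \|A\|\le1}\dist(A,\mathcal S)\Bigr\}\le1.
$$
There are three natural meanings for the statement that $\cM$ is a small perturbation of $\cL$:
\begin{enumerate}
\item[(i)] $\delta(\cL,\cM)$ is small;
\item[(ii)] $\delta(\Alg\cL,\Alg\cM)$ is small;
\item[(iii)] $\cM=S\cL$ for an invertible operator $S$ with $\|S-I\|$ small.
\end{enumerate}
Here $S\cL$ consists of the projections onto the subspaces $SP\cH$, $P\in\cL$. Questions of this kind go back to the work of Kadison and Kastler~\cite{KK} on von Neumann algebras. The self-adjoint CSL algebras are of type~I and are covered by Christensen's theorem~\cite{Chr}. For nests, Lance~\cite{Lance} proved that (i), (ii) and (iii) are equivalent. Compact perturbations of nests were treated in \cite{Andersen,FAM}, and \cite{DavBook} gives a full account.

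Much of Lance's theorem extends to general CSLs. Choi and Davidson~\cite{CD} studied the finite-dimensional case. Davidson~\cite{Dav86} showed that (ii) implies (i), and Pitts~\cite{Pitts} showed that (ii) implies (iii). It is elementary that (iii) implies the other two conditions. What remains is the passage from (i) to (ii), which is measured by
$$
\omega_\cL(\eps)
=
\sup\bigl\{\delta(\Alg\cL,\Alg\cM):\cM\text{ is a CSL},\ \delta(\cL,\cM)\le\eps\bigr\}.
$$
The problem is whether $\omega_\cL(\eps)\to0$ as $\eps\to0$.

For nests this follows from Arveson's distance formula~\cite{Arv75}, which says that
\begin{equation}\label{eq:distance}
\dist(T,\Alg\cL)\le K\sup_{P\in\cL}\|P^\perp TP\|,
\qquad T\in B(\cH),
\end{equation}
holds with $K=1$ whenever $\cL$ is a nest. Davidson and Power~\cite{DP} constructed a CSL of infinite width for which \eqref{eq:distance} holds with no constant, and used it to show that the perturbation theory of nests does not carry over to lattices in general. Positive results on \eqref{eq:distance} can be found in \cite{ELT}. To our knowledge, the implication from (i) to (ii) has remained undecided for lattices of finite width, even for the tensor product of two nests. A large constant in \eqref{eq:distance} does not decide it, because the perturbed lattice must again be commutative; see Example~\ref{ex:stable}.

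\medskip

We show that the implication fails as soon as two infinite nests are present, and that the gap between the algebras is then as large as it can be.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\cL=\cN_1\otimes\cdots\otimes\cN_d$, where at least two of the nests are infinite. There is a strongly continuous unitary group $(U_t)_{t\in\R}$ such that the lattices $\cL_t=U_t\cL U_t^*$ satisfy
$$
\delta(\cL_s,\cL_t)\le|s-t|
$$
and
$$
\delta(\Alg\cL_s,\Alg\cL_t)=1\qquad\text{whenever }s\ne t.
$$
\end{theorem}

The second theorem gives the exact order of $\omega_\cL$.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ such that the following statements hold for $0<\eps\le1$.
\begin{enumerate}
\item[(a)] Let $\cL=\cN_1\otimes\cdots\otimes\cN_d$, and let $m\in[2,\infty]$ be the second largest of the $d$ lengths. Then
$$
c\min\{1,\eps\log m\}\le\omega_\cL(\eps)\le Cd\,\min\{1,\eps\log m\}.
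$$
\item[(b)] Let $n\ge4$, and let $\cL$ range over all CSLs, of any width, on spaces of dimension at most $n$. Then
$$
c\min\{1,\eps\log n\}\le\sup_\cL\omega_\cL(\eps)\le C\min\{1,\eps\log n\}.
$$
\end{enumerate}
\end{theorem}

Thus Lance's theorem holds at a tensor product of finitely many nests precisely when at most one factor is infinite. Among matrix algebras, width two is already the worst case.

The essential case is $d=2$. For an operator $T$, put
$$
[T]_\cL=\sup_{P\in\cL}\|TP-PT\|.
$$
If $U$ is unitary and $X$ is self-adjoint, then
\begin{equation}\label{eq:duhamel}
\delta(\cL,U\cL U^*)\le[U]_\cL,
\qquad
[e^{i\theta X}]_\cL\le|\theta|\,[X]_\cL .
\end{equation}
The second inequality follows by differentiating $e^{i\theta X}Pe^{-i\theta X}$. We therefore look for a \emph{self-adjoint} $X$ that is far from $\Alg\cL$ although $[X]_\cL$ is bounded. It will be the sum of a long decreasing sequence of projections, much as the logarithm in BMO is a sum of indicators of nested intervals.

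Section~2 contains the upper estimate and the construction on a finite grid. Section~3 places the finite example inside an arbitrary pair of nests. In Section~4 we assemble the unitary group and pass from two nests to $d$ nests.

\section{The finite problem and the almost commuting matrix}
\subsection{Finite problem and the upper estimate}

Let $\cL$ and $\cM$ be CSLs with $\delta(\cL,\cM)\le\eps<1/3$. Distinct commuting projections are at distance $1$. Hence each $P\in\cL$ has a unique partner $P'\in\cM$ with $\|P-P'\|\le\eps$, and $P\mapsto P'$ is a bijection. Since
$$
\|P'Q'-(PQ)'\|\le3\eps<1,
$$
it preserves meets. The identity $P\vee Q=I-P^\perp Q^\perp$ shows in the same way that it preserves joins. We keep the notation $P'$ for this lattice isomorphism.

The next proof combines the usual derivation of Lance's theorem from \eqref{eq:distance} (see \cite{DavBook}) with the dyadic decomposition used for triangular truncation (see \cite{KP}).

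\begin{theorem}\label{thm:upper}
Let the CSL $\cL$ be generated by a nest $\cN$ and a finite CSL $\cF$, and let $0=G_0<G_1<\dots<G_M=I$ be a maximal chain in $\cF$. Suppose that $\cM$ is a CSL with $\delta(\cL,\cM)\le\eps$, where
$$
\eta:=(1+\lceil\log_2M\rceil)\,\eps\le\tfrac18 .
$$
Then $\cM=S\cL$ for some $S$ with $\|S-I\|\le\eta$. Consequently, for every $\eps>0$,
\begin{equation}\label{eq:upper}
\omega_\cL(\eps)\le8(1+\lceil\log_2M\rceil)\,\eps .
\end{equation}
\end{theorem}

\begin{proof}
Apply \eqref{eq:distance} to the nest generated by $\{P\oplus P':P\in\cN\}$ and to the operator $\xi\oplus\zeta\mapsto0\oplus\xi$. The right side equals $\sup_{P\in\cN}\|P'^\perp P\|\le\eps$. The distance is attained, because a nest algebra is weak-$*$ closed. The lower left corner $S_0$ of a nearest element satisfies
$$
\|S_0-I\|\le\eps,
\qquad
P'^\perp S_0P=0\quad(P\in\cN).
$$
Put $F_a=G_a-G_{a-1}$ and $F_a'=G_a'-G_{a-1}'$, and define
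$$
S=\sum_{a=1}^MF_a'S_0F_a .
$$
Then
$$
S-I=\sum_aF_a'(S_0-I)F_a-\sum_{a\ne b}F_b'F_a ,
$$
and the first sum has norm at most $\eps$.

For the second sum, add zero projections until the number of indices is $2^{\lceil\log_2M\rceil}$. For a proper dyadic interval $A$ of indices, let $\widehat A$ be its sibling, and let $F(A)$ and $F'(A)$ be the sums of the $F_a$ and of the $F'_a$ over $A$. Then
$$
\sum_{a\ne b}F_b'F_a=\sum_AF'(\widehat A)F(A).
$$
Some $G_j$ separates $A$ from $\widehat A$, so each term has norm at most
$$
\max\{\|G_j'^\perp G_j\|,\|G_j'G_j^\perp\|\}\le\eps .
$$
The terms for which $A$ has a given length have mutually orthogonal initial spaces and mutually orthogonal ranges. There are $\lceil\log_2M\rceil$ lengths. Therefore $\|S-I\|\le\eta$.

If $P\in\cN$, then $P'^\perp SP=0$, since $P$ commutes with $F_a$ and $P'$ commutes with $F_a'$. If $P\in\cF$, then $(P\wedge G_a)\vee G_{a-1}$ is either $G_{a-1}$ or $G_a$, by maximality of the chain. The same alternative holds for the primed projections. Thus either $PF_a=0$ and $P'F_a'=0$, or $PF_a=F_a$ and $P'F_a'=F_a'$. This gives $SP=P'S$.

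It follows that $SP\cH\subset P'\cH$ for all $P$ in the lattice $\cL^0$ generated algebraically by $\cN$ and $\cF$. Since $\|SP-P'\|\le\eta+\eps<1$, the restriction of $SP$ to $P'\cH$ is invertible. Hence $SP\cH=P'\cH$ for $P\in\cL^0$.

For any projection $P$, the projection onto $SP\cH$ is
$$
\widetilde P=SP\,(PS^*SP+P^\perp)^{-1}PS^* .
$$
The inverses are uniformly bounded, so $P\mapsto\widetilde P$ is strongly continuous. As $\cL^0$ is strongly dense in $\cL$, we get $\widetilde P\in\cM$ and $\|\widetilde P-P\|\le\eps$ for every $P\in\cL$. So $\widetilde P=P'$, and $\cM=S\cL$.

Finally, $\Alg\cM=S(\Alg\cL)S^{-1}$, whence $\delta(\Alg\cL,\Alg\cM)\le2\eta/(1-\eta)\le3\eta$. When $\eta>1/8$, the bound \eqref{eq:upper} is trivial.
\end{proof}

The rest of this section shows that the logarithm cannot be removed.

\subsection{A decreasing sequence of projections}

We use the Golay--Rudin--Shapiro pair of length four \cite{Golay,Rudin},
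$$
p(z)=1+z+z^2-z^3,
\qquad
q(z)=1+z-z^2+z^3 .
$$
For $|z|=1$ we have $|p|^2+|q|^2=2|1+z|^2+2|1-z|^2=8$. Set
$$
W(z)=\frac1{\sqrt8}
\begin{pmatrix}p(z)&q(z)\\-\overline{q(z)}&\overline{p(z)}\end{pmatrix},
\qquad
R(z)=\frac12
\begin{pmatrix}I_2&W(z)^*\\W(z)&I_2\end{pmatrix}.
$$
Then $W(z)$ is unitary and $R(z)$ is an orthogonal projection. We index the rows and columns of $R$ by $\Sigma=\{0,1,2,3\}$. Its entries are trigonometric polynomials with frequencies in $[-3,3]$, and its diagonal entries are the constant $1/2$. Let
$$
c_{ab}=\max_{\nu\in\Z}|\widehat{R_{ab}}(\nu)|.
$$
The matrix $(c_{ab})$ is symmetric, and each of its rows has sum
\begin{equation}\label{eq:kappa}
\kappa=\frac12+\frac1{\sqrt8}<\frac78 .
\end{equation}
Its operator norm is therefore $\kappa$.

Fix $N\ge1$ and put $B=128$. For $0\le l\le N$, consider the projection on $(\mathbb C^4)^{\otimes N}=\ell^2(\Sigma^N)$ given by
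$$
\Pi_l(z)=R(z^{B})\otimes R(z^{B^2})\otimes\cdots\otimes R(z^{B^l})\otimes I_4\otimes\cdots\otimes I_4 .
$$
Let $\Pi_l$ be the operator on $\ell^2(\Sigma^N\times\Z)$ with this symbol. Its entry at $((x,s),(y,t))$ is the coefficient of $z^{s-t}$ in $\Pi_l(z)_{xy}$. These operators are projections, and
$$
I=\Pi_0\ge\Pi_1\ge\dots\ge\Pi_N .
$$
Since $3(B+\dots+B^l)<4B^l$,
\begin{equation}\label{eq:range}
\Pi_l((x,s),(y,t))\ne0
\quad\Longrightarrow\quad
|s-t|<4B^l\ \text{ and }\ x_j=y_j\text{ for all }j>l .
\end{equation}

We now order $\Sigma^N\times\Z$. Put
$$
h(x)=5\sum_{j=1}^Nx_jB^j .
$$
If $l$ is the largest index with $x_l\ne y_l$, then
\begin{equation}\label{eq:h}
4B^l\le|h(x)-h(y)|\le20B^l .
\end{equation}
Hence the map
\begin{equation}\label{eq:embedding}
(x,s)\longmapsto(s+h(x),\,s-h(x))\in\Z^2
\end{equation}
is injective. The coordinatewise order of $\Z^2$ becomes
$$
(x,s)\preceq(y,t)
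\quad\Longleftrightarrow\quad
t-s\ge|h(x)-h(y)| .
$$

\begin{lemma}\label{lem:support}
Every diagonal entry of $\Pi_l$ equals $2^{-l}$. The entry of $\Pi_N$ at two distinct comparable points is zero.
\end{lemma}

\begin{proof}
The function $\Pi_l(z)_{xx}$ is the constant $2^{-l}$. This proves the first assertion, and also the second one for points $(x,s)$ and $(x,t)$.

Let $x\ne y$, and let $l$ be the largest index with $x_l\ne y_l$. In
$$
\Pi_N(z)_{xy}=\prod_{j=1}^NR_{x_jy_j}(z^{B^j}),
$$
the factors with $j>l$ are constant. So a nonzero entry at $((x,s),(y,t))$ requires
$$
|s-t|<4B^l\le|h(x)-h(y)| .
$$
Such points are incomparable.
\end{proof}

Let $f:\Sigma^N\to\Z$ satisfy
\begin{equation}\label{eq:lip}
|f(x)-f(y)|\le|h(x)-h(y)|,
\end{equation}
and let $P_f$ be the coordinate projection onto $\{(x,s):s\le f(x)\}$. For $0\le k\le N$, let $x^{(k)}$ be the word obtained from $x$ by replacing $x_1,\dots,x_k$ with zeros. Let $E_k$ be the coordinate projection onto
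$$
\bigl\{(x,s):|s-f(x^{(k)})|\le24B^k\bigr\},
$$
a neighbourhood of the graph of $f$ at scale $B^k$. The key estimate says that the range of $\Pi_l$ cannot concentrate there when $l$ is much larger than $k$.

\begin{lemma}\label{lem:decay}
For $0\le k\le l\le N$,
$$
\|\Pi_lE_k\|^2\le\kappa^{\,l-k}.
$$
\end{lemma}

\begin{proof}
Decompose $\ell^2(\Sigma^N\times\Z)$ into copies of $\ell^2(\Sigma^k\times\Z)$ indexed by $u=(x_{k+1},\dots,x_N)$. Then $E_k=\bigoplus_uE_{k,u}$, where $E_{k,u}$ projects onto $\{|s-f_u|\le24B^k\}$ and $f_u=f(0,\dots,0,u)$.

Let $Z$ be the shift in $s$. Let $\Pi$ be the projection on $\ell^2(\Sigma^k\times\Z)$ with symbol $R(z^B)\otimes\cdots\otimes R(z^{B^k})$, with $\Pi=I$ if $k=0$. The $(u,v)$ block of $E_k\Pi_lE_k$ is
\begin{equation}\label{eq:block}
\sum_{\nu\in\Z}\widehat{g_{uv}}(\nu)\,E_{k,u}\Pi Z^\nu E_{k,v},
\qquad
g_{uv}(z)=\prod_{j=k+1}^lR_{u_jv_j}(z^{B^j})\prod_{j>l}\mathbf 1_{\{u_j=v_j\}} .
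\end{equation}
Every frequency of $g_{uv}$ has the form $\sum_{j=k+1}^l\sigma_jB^j$ with $|\sigma_j|\le3$, and this representation is unique. Thus the frequencies are multiples of $B^{k+1}$, and
\begin{equation}\label{eq:coefficient}
|\widehat{g_{uv}}(\nu)|\le\prod_{j=k+1}^lc_{u_jv_j}\prod_{j>l}\mathbf 1_{\{u_j=v_j\}} .
\end{equation}
By \eqref{eq:range}, the operator $E_{k,u}\Pi Z^\nu E_{k,v}$ vanishes unless
$$
|\nu-(f_u-f_v)|\le(24+24+4)B^k .
$$
Since $104<B$, at most one multiple of $B^{k+1}$ satisfies this inequality. The sum in \eqref{eq:block} thus has at most one nonzero term, and its norm is bounded by the right side of \eqref{eq:coefficient}.

The norm of a block matrix is at most the norm of any scalar matrix that majorizes the norms of its blocks. Here that scalar matrix is $(c_{ab})^{\otimes(l-k)}\otimes I$. Hence
$$
\|\Pi_lE_k\|^2=\|E_k\Pi_lE_k\|\le\kappa^{\,l-k}. \qedhere
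$$
\end{proof}

\begin{proposition}\label{prop:commutator}
Let $X_\infty=\Pi_1+\dots+\Pi_N$. For every $f$ satisfying \eqref{eq:lip},
$$
\|X_\infty P_f-P_fX_\infty\|\le64,
\qquad
\|X_\infty E_0\|\le16 .
$$
\end{proposition}

\begin{proof}
Put $H_l=P_f^\perp\Pi_lP_f$, and suppose that its entry at $((x,s),(y,t))$ is nonzero. By \eqref{eq:range},
$$
x^{(l)}=y^{(l)},\qquad s>f(x),\qquad t\le f(y),\qquad|s-t|<4B^l .
$$
By \eqref{eq:h} and \eqref{eq:lip}, both $f(x)$ and $f(y)$ are within $20B^l$ of $f(x^{(l)})$. So both $s$ and $t$ are within $24B^l$ of $f(x^{(l)})$. This means that
$$
H_l=E_lH_lE_l .
$$
For $k\le l$ it follows that
$$
H_l^*H_k=P_f\Pi_lE_kH_k,
\qquad
H_lH_k^*=P_f^\perp\Pi_lE_kH_k^* .
$$
By Lemma~\ref{lem:decay}, both products have norm at most $\kappa^{(l-k)/2}$.

The Cotlar--Stein lemma \cite[Chapter~VII, \S2]{Stein} states that $\|\sum_l H_l\|\le\sum_{j\in\Z}\gamma(j)$ whenever $\|H_l^*H_k\|$ and $\|H_lH_k^*\|$ are at most $\gamma(l-k)^2$ for all $k,l$. By \eqref{eq:kappa} we may take $\gamma(j)=(31/32)^{|j|}$, so $\|P_f^\perp X_\infty P_f\|\le64$. As $X_\infty$ is self-adjoint, the commutator has the same norm. Finally,
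$$
\|X_\infty E_0\|\le\sum_{l\ge1}\kappa^{l/2}\le\sum_{l\ge1}(15/16)^l\le16 . \qedhere
$$
\end{proof}

\subsection{The counterexample on a finite grid}

Give $\Lambda_n=\{1,\dots,n\}^2$ the coordinatewise order. For $E\subset\Lambda_n$, let $P_E$ be the coordinate projection onto $\ell^2(E)$. A set $L$ is a \emph{lower set} if $\alpha\preceq\beta\in L$ implies $\alpha\in L$. Its edge is
$$
\partial L=\{(a,b)\in L:(a+1,b+1)\notin L\}.
$$
The projections onto lower sets form the tensor product of two maximal nests on $\mathbb C^n$. Its algebra is
$$
\cA_n=\{A:A(\alpha,\beta)=0\text{ unless }\alpha\preceq\beta\}.
$$

\begin{proposition}\label{prop:finite}
Let $N\ge1$ and $n=2^{13N}$. There are positive semidefinite matrices $X$ and $\rho$ on $\ell^2(\Lambda_n)$ with the following properties.
\begin{enumerate}
\item[(a)] $X\le NI$, and every diagonal entry of $X$ is at most $1$.
\item[(b)] $\|XP_L-P_LX\|\le64$ and $\|XP_{\partial L}\|\le16$ for every lower set $L$.
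\item[(c)] $\tr\rho=1$, and $\rho(\alpha,\beta)=0$ whenever $\alpha$ and $\beta$ are distinct and comparable.
\item[(d)] $\tr(\rho X)\ge N-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau=2^{11N}$ and $\Gamma=\Sigma^N\times\{1,\dots,\tau\}$. We have $0\le h\le20B^N\le2^{12N}$. So \eqref{eq:embedding}, followed by translation by $(0,2^{12N})$, identifies the ordered set $\Gamma$ with a subset of $\Lambda_n$. Define
$$
X=P_\Gamma X_\infty P_\Gamma,
\qquad
\rho=\frac{2^N}{|\Gamma|}\,P_\Gamma\Pi_NP_\Gamma
$$
on $\ell^2(\Gamma)$, and extend both by zero to $\ell^2(\Lambda_n)$. Clearly $0\le X\le NI$ and $\rho\ge0$. The rest of (a), and also (c), follow from Lemma~\ref{lem:support}.

In (b) we may assume that $L\cap\Gamma\ne\varnothing$. Put
$$
f(x)=\max\{t-|h(x)-h(y)|:(y,t)\in L\cap\Gamma\}.
$$
Then $f$ satisfies \eqref{eq:lip}, $f\le\tau$, and
$$
L\cap\Gamma=\{(x,s)\in\Gamma:s\le f(x)\}.
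$$
If $(x,s)\in\Gamma$ and $s<f(x)$, then $(x,s+1)\in L\cap\Gamma$, and so $(x,s)\notin\partial L$. Thus $\partial L\cap\Gamma$ lies in the graph of $f$. Both estimates in (b) are now compressions of those in Proposition~\ref{prop:commutator}.

For (d), write
$$
N-\tr(\rho X)
=
\frac{2^N}{|\Gamma|}\sum_{l=1}^N\sum_{\alpha\in\Gamma}
\langle\Pi_NP_\Gamma(I-\Pi_l)e_\alpha,e_\alpha\rangle .
$$
If $\alpha=(x,s)$ with $4B^N<s\le\tau-4B^N$, then $(I-\Pi_l)e_\alpha$ is supported in $\Gamma$, by \eqref{eq:range}. The corresponding term vanishes, because $\Pi_N(I-\Pi_l)=0$. The other points form a proportion $8B^N/\tau$ of $\Gamma$, and each term has modulus at most $1$. Therefore
$$
N-\tr(\rho X)\le\frac{8N2^NB^N}{\tau}=\frac{8N}{8^N}\le1 . \qedhere
$$
\end{proof}

Let $\rho_0$ be the diagonal part of $\rho$, and define
$$
\varphi(T)=\tfrac12\tr\bigl((\rho-\rho_0)T\bigr).
$$
Both $\rho$ and $\rho_0$ are positive with trace one. Together with (c), this gives
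\begin{equation}\label{eq:phi}
\|\varphi\|\le1,
\qquad
\varphi(A)=0\quad(A\in\cA_n).
\end{equation}
We use $\varphi$ to show that $e^{i\theta X}$ moves a diagonal element of $\cA_n$ far from $\cA_n$.

\begin{lemma}\label{lem:separation}
Let $\theta\in\R$ and $V=e^{i\theta X}$. There is a diagonal matrix $D$ with entries $\pm1$ such that
$$
\dist(V^*DV,\cA_n)\ge|\sin(N\theta/2)|-2|\theta| .
$$
\end{lemma}

\begin{proof}
Since $0\le X\le NI$, the spectral theorem shows that every state $\sigma$ satisfies
$$
|\sigma(V)-1|\le|\theta|\,\sigma(X),
\qquad
|\sigma(V)-e^{iN\theta}|\le|\theta|\,\bigl(N-\sigma(X)\bigr).
$$
Let $V_0$ be the diagonal part of $V$. Properties (a) and (d) yield
$$
\|V_0-I\|\le|\theta|,
\qquad
|\tr(\rho_0V)-1|\le|\theta|,
\qquad
|\tr(\rho V)-e^{iN\theta}|\le|\theta| .
$$
Consequently,
$$
|\varphi(V_0^*V)|\ge|\varphi(V)|-|\theta|\ge\tfrac12|e^{iN\theta}-1|-2|\theta|
=|\sin(N\theta/2)|-2|\theta| .
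$$
The average of $DV^*D$ over all diagonal sign matrices $D$ is $V_0^*$. Hence one of them satisfies $|\varphi(DV^*DV)|\ge|\varphi(V_0^*V)|$. If $A\in\cA_n$, then $DA\in\cA_n$, and \eqref{eq:phi} gives
$$
\|V^*DV-A\|=\|DV^*DV-DA\|\ge|\varphi(DV^*DV)| . \qedhere
$$
\end{proof}

\section{Finite examples in arbitrary nests}

We next move the finite example into $\cL=\cN_1\otimes\cN_2$. The nests may be continuous, so a projection of $\cL$ can cut through the cells of a finite grid. The edge estimate in Proposition~\ref{prop:finite}(b) controls those cells.

Let $n=2^{13N}$, and suppose that we are given chains
$$
P_0<P_1<\dots<P_n\ \text{ in }\cN_1,
\qquad
Q_0<Q_1<\dots<Q_n\ \text{ in }\cN_2 .
$$
For $\alpha=(a,b)\in\Lambda_n$, put
$$
C_\alpha=(P_a-P_{a-1})\otimes(Q_b-Q_{b-1}).
$$
These projections are nonzero and mutually orthogonal, and they commute with $\cL$. Choose a unit vector $Je_\alpha$ in the range of each $C_\alpha$. This defines an isometry $J:\ell^2(\Lambda_n)\to\cH_1\otimes\cH_2$. With $X$ as in Proposition~\ref{prop:finite}, set
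$$
Y=JXJ^* .
$$

\begin{lemma}\label{lem:transfer}
We have $[Y]_\cL\le100$ and $J^*(\Alg\cL)J\subset\cA_n$.
\end{lemma}

\begin{proof}
Finite joins of projections $F\otimes G$, with $F\in\cN_1$ and $G\in\cN_2$, are strongly dense in $\cL$. It suffices to estimate the commutator of $Y$ with such a join $P$. Let
$$
L=\{\alpha\in\Lambda_n:PC_\alpha\ne0\}.
$$
If $(a,b)\in L$, then $P\ge F\otimes G$ for some $F>P_{a-1}$ and $G>Q_{b-1}$. Hence $L$ is a lower set, and $P\ge C_\alpha$ for all $\alpha\in L\setminus\partial L$. Therefore
$$
PJ=JP_L-\Theta,
\qquad
\Theta=P^\perp JP_{\partial L}.
$$
It follows that
$$
YP-PY=J(XP_L-P_LX)J^*-JX\Theta^*+\Theta XJ^* .
$$
By Proposition~\ref{prop:finite}(b), the norm is at most $64+16+16\le100$.

If $A\in\Alg\cL$ and $\beta=(a,b)$, then $AJe_\beta$ lies in the range of $P_a\otimes Q_b$. It is therefore orthogonal to $Je_\alpha$ unless $\alpha\preceq\beta$.
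\end{proof}

\begin{proposition}\label{prop:block}
Let $\theta\in\R$ and $U=e^{i\theta Y}$. Then $[U]_\cL\le100|\theta|$. Moreover, there is a contraction $\widetilde D=\sum_\alpha\pm C_\alpha$ in $\Alg\cL$ such that
\begin{equation}\label{eq:block-bad}
\|J^*(U^*\widetilde DU-A)J\|\ge|\sin(N\theta/2)|-2|\theta|
\qquad\text{for all }A\in\Alg\cL .
\end{equation}
In particular, the right side of \eqref{eq:block-bad} is a lower bound for $\delta(\Alg\cL,\Alg(U\cL U^*))$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:duhamel} and Lemma~\ref{lem:transfer}. Take $V$ and $D$ from Lemma~\ref{lem:separation}, and put $\widetilde D=\sum_\alpha D(\alpha,\alpha)C_\alpha$. This operator commutes with $\cL$, so it belongs to $\Alg\cL$. Since $UJ=JV$ and $\widetilde DJ=JD$,
$$
J^*(U^*\widetilde DU-A)J=V^*DV-J^*AJ .
$$
Lemmas~\ref{lem:separation} and~\ref{lem:transfer} now give \eqref{eq:block-bad}. The last claim holds because $\Alg(U\cL U^*)=U(\Alg\cL)U^*$.
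\end{proof}

\section{Proof of the main theorems}
\subsection{The case $d=2$}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=2$]
An infinite nest contains a strictly monotone sequence. Take one in each nest and cut it into consecutive finite pieces. We obtain, for every $N\ge1$, chains as in Section~3 with $n=2^{13N}$, such that the projections
$$
C^{(N)}=(P_n-P_0)\otimes(Q_n-Q_0)
$$
belonging to different $N$ are mutually orthogonal. Let $J_N$ and $Y_N$ be the associated operators. Define
$$
\theta_N(t)=\frac{t}{100\sqrt N},
\qquad
U_t=I+\sum_{N=1}^\infty\bigl(e^{i\theta_N(t)Y_N}-I\bigr).
$$
The $N$-th summand acts on the range of $C^{(N)}$. So the series converges strongly, and $(U_t)$ is a strongly continuous unitary group. Each $C^{(N)}$ commutes with $\cL$, and Proposition~\ref{prop:block} gives
\begin{equation}\label{eq:group}
[U_t]_\cL=\sup_N\,[e^{i\theta_N(t)Y_N}]_\cL\le\sup_N\frac{|t|}{\sqrt N}=|t| .
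\end{equation}

Fix $t\ne0$. Let $\widetilde D_N$ be given by Proposition~\ref{prop:block} for $\theta=\theta_N(t)$, and put $\widetilde D=\sum_N\widetilde D_N$. This is a contraction in $\Alg\cL$. For all $A\in\Alg\cL$ and all $N$,
\begin{equation}\label{eq:global-bad}
\|J_N^*(U_t^*\widetilde DU_t-A)J_N\|
\ge
\Bigl|\sin\frac{t\sqrt N}{200}\Bigr|-\frac{|t|}{50\sqrt N}.
\end{equation}
The numbers $|t|\sqrt N/200$ tend to infinity while their increments tend to zero. Hence the right side of \eqref{eq:global-bad} has upper limit $1$, and $\dist(\widetilde D,\Alg\cL_t)=1$. We have shown that
$$
\delta(\cL,\cL_t)\le|t|,
\qquad
\delta(\Alg\cL,\Alg\cL_t)=1 .
$$
Replacing $t$ by $t-s$ and conjugating by $U_s$ finishes the proof.
\end{proof}

For a nest $\cN$ on a separable space, the theorem of Fall, Arveson and Muhly~\cite{FAM} implies that $\Alg\cN$ does not change modulo the compact operators $\mathfrak K$ when $\cN$ is perturbed by a continuous compact-valued function; see also \cite{Andersen}. The group just constructed shows that this also fails in width two.

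\begin{corollary}\label{cor:compact}
Let $\cL$ be the tensor product of two infinite nests, and let $t\ne0$. The map $P\mapsto U_tPU_t^*-P$ is continuous from $\cL$, with the strong topology, into $\mathfrak K$, with the norm topology. Nevertheless, $\Alg\cL$ contains a contraction at distance $1$ from $\Alg\cL_t+\mathfrak K$.
\end{corollary}

\begin{proof}
Each $e^{i\theta_N(t)Y_N}-I$ has finite rank, so its commutator with $P$ is a continuous finite-rank function of $P$. These commutators act on orthogonal subspaces and have norm at most $|t|/\sqrt N$. Their sum $U_tP-PU_t$ therefore converges in norm, uniformly in $P$. This proves the first claim. The second follows from \eqref{eq:global-bad}, since $\|J_N^*TJ_N\|\to0$ for every compact $T$.
\end{proof}

\subsection{Extension to $d>2$}

Further tensor factors do not weaken either estimate.

\begin{proposition}\label{prop:tensor}
Let $\cL$ and $\cK$ be CSLs, and let $U$ be a unitary operator on the space of $\cL$. Put $\widehat\cL=\cL\otimes\cK$ and $\widehat U=U\otimes I$. Then
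$$
[\widehat U]_{\widehat\cL}\le[U]_\cL
$$
and
$$
\delta\bigl(\Alg\widehat\cL,\Alg(\widehat U\widehat\cL\widehat U^*)\bigr)
\ge
\delta\bigl(\Alg\cL,\Alg(U\cL U^*)\bigr).
$$
\end{proposition}

\begin{proof}
A projection in the lattice generated algebraically by $\cL\otimes I$ and $I\otimes\cK$ has the form $\sum_jP_j\otimes F_j$, where $P_j\in\cL$ and the $F_j$ are finitely many mutually orthogonal projections. Its commutator with $\widehat U$ has norm at most $[U]_\cL$. This bound passes to strong limits.

Fix a unit vector $\zeta$ in the space of $\cK$, and let $\iota\xi=\xi\otimes\zeta$. Then $\iota P=(P\otimes I)\iota$ for $P\in\cL$, so $\iota^*(\Alg\widehat\cL)\iota\subset\Alg\cL$. Hence
$$
\dist(T\otimes I,\Alg\widehat\cL)\ge\dist(T,\Alg\cL)
$$
for every $T$. Apply this to $T=U^*AU$ and $T=UAU^*$, where $A$ is a contraction in $\Alg\cL$, and note that $A\otimes I\in\Alg\widehat\cL$.
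\end{proof}

To obtain Theorem~\ref{thm:main} for $d>2$, place two infinite nests first and let $\cK$ be the tensor product of the others. By \eqref{eq:group} and Proposition~\ref{prop:tensor}, the group $U_t\otimes I$ has the required properties.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) For $m=\infty$ this is contained in Theorem~\ref{thm:main}. Let $m<\infty$. For the upper bound, apply Theorem~\ref{thm:upper} with $\cN$ a longest nest and $\cF$ the lattice generated by the others. Then $M\le m^{d-1}$, and it remains to recall that $\omega_\cL\le1$.

For the lower bound, let $N=\lfloor(\log_2m)/13\rfloor$. Suppose first that $N\ge20$, and put $\theta=\min\{\eps/100,1/N\}$. Two of the nests have length at least $2^{13N}$. Propositions~\ref{prop:block} and~\ref{prop:tensor} give
$$
\omega_\cL(\eps)\ge\sin(N\theta/2)-2\theta\ge\tfrac25N\theta-\tfrac1{10}N\theta\ge c\min\{1,\eps\log m\}.
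$$

If $N<20$, then $\log m$ is bounded, and it suffices to show that $\omega_\cL(\eps)\ge\sin\eps$. Choose $P\in\cL\setminus\{0,I\}$ and unit vectors $\xi\in P\cH$ and $\zeta\in P^\perp\cH$. Let $U$ be the rotation through the angle $\eps/2$ in their span, and the identity on its complement. Then $[U]_\cL\le2\|U-I\|\le\eps$. The contraction $2P-I$ belongs to $\Alg\cL$, and
$$
|\langle U^*(2P-I)U\xi,\zeta\rangle|=\sin\eps,
\qquad
\langle A\xi,\zeta\rangle=0\quad(A\in\Alg\cL).
$$
This gives the claim.

(b) The upper bound is Theorem~\ref{thm:upper} with $\cN=\{0,I\}$, $\cF=\cL$ and $M\le n$. The lower bound is part (a) for two maximal nests on $\mathbb C^m$, where $m=\lfloor\sqrt n\rfloor$.
\end{proof}

We close with the example announced in the introduction, which separates the perturbation problem from the distance estimate. It uses the averaging argument familiar from the self-adjoint theory~\cite{Chr}.

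\begin{example}\label{ex:stable}
Let $n=2^{13N}$. On $\ell^2(\Lambda_n)\oplus\ell^2(\Lambda_n)$, let $\cK_n$ consist of the projections $P_E\oplus P_F$ such that $E$ contains the lower set generated by $F$. Then
$$
\Alg\cK_n=\begin{pmatrix}\mathcal D&\cA_n\\0&\mathcal D\end{pmatrix},
$$
where $\mathcal D$ is the diagonal algebra. Let $T$ have $X$ in its upper right corner and zeros elsewhere. Proposition~\ref{prop:finite} gives $\|P^\perp TP\|\le64$ for all $P\in\cK_n$, while
$$
\dist(T,\Alg\cK_n)\ge\varphi(X)\ge(N-2)/2 .
$$
So the best constants in \eqref{eq:distance} for the lattices $\cK_n$ are unbounded.

In contrast, $\omega_{\cK_n}(\eps)\le24\eps$ for all $n$. Indeed, let $\cM$ be a CSL with $\delta(\cK_n,\cM)\le\eps\le1/24$, and put $G=I\oplus0$. The formula
$$
\pi(P_E\oplus P_F)=(P_E\oplus0)'+(I\oplus P_F)'-G'
$$
defines a Boolean homomorphism on \emph{all} diagonal projections, with $\|\pi(P)-P\|\le3\eps$. It extends $P\mapsto P'$, because $P=(P\wedge G)+(P\vee G)-G$. Let $S$ be the average of $(I-2\pi(P))(I-2P)$ over all diagonal projections $P$. The symmetries $I-2P$ form a finite group, and $I-2P\mapsto I-2\pi(P)$ is a representation of it. Hence $SP=\pi(P)S$ for all $P$, and $\|S-I\|\le6\eps$. Thus $\cM=S\cK_n$, and the gap between the algebras is at most $12\eps/(1-6\eps)\le16\eps$.
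\end{example}

\end{document}
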